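\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ty}{\mathsf{t}}
\newcommand{\co}{\mathsf{c}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Two-Weight Estimates for the Hilbert Transform in UMD Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the pairs of weights for which the Hilbert transform is bounded from $L^p_\sigma(\R;X)$ to $L^p_\omega(\R;X)$ for every UMD space $X$. No doubling, $\mathcal A_\infty$ or bump condition is assumed. The characterization consists of the scalar inequality and an explicit scale of conditions of Muckenhoupt--Sawyer type. For an individual space, the relevant part of this scale is determined, up to its endpoints, by type and cotype. We apply the result to operator-valued Fourier multipliers of $\mathcal R$-bounded variation.
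\end{abstract}

\maketitle

\section{Introduction}

By the theorem of M.~Riesz, the Hilbert transform
\[
Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{f(t)}{x-t}\,dt
\]
is bounded on $L^p(\R)$ for $p\in(1,\infty)$. One may ask what remains of this when weights are introduced, and what remains when the scalars are replaced by a Banach space $X$. Throughout, a \emph{pair of weights} consists of measurable functions $\omega,\sigma\colon\R\to(0,\infty)$ such that $\omega$ and $\sigma'\coloneqq\sigma^{-1/(p-1)}$ are locally integrable. We denote by $\N(X)\in[0,\infty]$ the best constant in
\[
\|Hf\|_{L^p_\omega(\R;X)}\le \N(X)\,\|f\|_{L^p_\sigma(\R;X)}
\]
for bounded, compactly supported $f\in L^p_\sigma(\R;X)$.

Taken separately, both questions have been answered. Without weights, $\N(X)$ is finite exactly when $X$ is a UMD space, by the work of Burkholder~\cite{Bur} and Bourgain~\cite{Bou}. For arbitrary weights and $p=2$, the scalar constant $\N(\C)$ was characterized by testing conditions on intervals by Lacey, Sawyer, Shen and Uriarte-Tuero~\cite{LSSU} and Lacey~\cite{Lac}, completing a programme of Nazarov, Treil and Volberg~\cite{NTV}; see also~\cite{Hyt}. For general $p$, Li, Sawyer, Shen and Wick~\cite{LSSW}, building on~\cite{LSVW}, have recently proved the characterization by quadratic testing conjectured by Hyt\"onen and Vuorinen~\cite{HV}.

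Much less is known when the two questions are combined. Fackler, Hyt\"onen and Lindemulder~\cite{FHL} developed a two-weight theory of operator-valued Fourier multipliers on UMD spaces. In their Littlewood--Paley approach it is the bound for $\N(X)$ that passes from one weight to the other, and they obtain it for $\omega,\sigma\in\mathcal A_p$ satisfying the joint $\mathcal A_p$-condition. More generally, $\N(X)$ is finite whenever the sparse operators are bounded~\cite{HH}. This is only a sufficient condition, and it ignores the cancellation that the scalar testing conditions detect. Vector-valued two-weight characterizations are available for positive dyadic operators on lattices~\cite{Han}; the lack of UMD-valued results for the two-weight Hilbert transform is noted in~\cite{Var}. The aim of this paper is to prove a version of Burkholder's theorem for arbitrary pairs of weights.

For $q\in(1,\infty)$ let $[\omega,\sigma]_{p,q}$ be the best constant in
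\begin{equation}\label{eq:Apq}
\Bigl\|\Bigl(\sum_k|\av{f_k}_{I_k}|^q\one_{I_k}\Bigr)^{1/q}\Bigr\|_{L^p_\omega}
\le[\omega,\sigma]_{p,q}\Bigl\|\Bigl(\sum_k|f_k|^q\Bigr)^{1/q}\Bigr\|_{L^p_\sigma},
\end{equation}
where $(I_k)$ is any finite sequence of intervals and $\av f_I=|I|^{-1}\int_If$. For $q=p$ this is the two-weight $\mathcal A_p$-condition. For $q<p$ it is equivalent to the condition
\begin{equation}\label{eq:sawyer}
\int_J\ \sup_{I:\,x\in I\subset J}\bigl(\av{\sigma'}_I^{q-1}\av\omega_I\bigr)^{\frac p{p-q}}\,\sigma'(x)\,dx\lesssim\omega(J)
\qquad\text{for all intervals }J,
\end{equation}
and the case $q>p$ is dual to this one (Proposition~\ref{prop:sawyer}). We now state the main results.

\begin{theorem}\label{thm:all}
Let $p\in(1,\infty)$ and let $\omega,\sigma$ be a pair of weights. The following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\N(X)<\infty$ for every UMD space $X$.
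\item $\N(\ell^q)<\infty$ for every $q\in(1,\infty)$.
\item $\N(\C)<\infty$, and $[\omega,\sigma]_{p,q}<\infty$ for every $q\in(1,\infty)$.
\end{enumerate}
\end{theorem}

Together with the scalar theorems quoted above, this characterizes (i) by testing conditions on intervals. It is a consequence of the following estimate for an individual space. Write $\ty(X)$ for the supremum of the types of $X$ and $\co(X)$ for the infimum of its cotypes. For a UMD space, $1<\ty(X)\le2\le\co(X)<\infty$.

\begin{theorem}\label{thm:main}
Let $X$ be a UMD space, $1<r<\ty(X)$ and $\co(X)<s<\infty$. For every $p\in(1,\infty)$ and every pair of weights,
\begin{equation}\label{eq:upper}
\N(X)\lesssim_{X,r,s}\N(\C)+[\omega,\sigma]_{p,r}+[\omega,\sigma]_{p,s}.
\end{equation}
Conversely, if $X$ is infinite-dimensional, then with an absolute constant
\begin{equation}\label{eq:lower}
\N(\C)+[\omega,\sigma]_{p,\ty(X)}+[\omega,\sigma]_{p,\co(X)}\lesssim\N(X).
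\end{equation}
\end{theorem}

Thus the geometry of $X$ enters the conditions on the weights, up to endpoints, only through two numbers and only in inequalities for positive operators. No lattice structure is required, so the theorem covers, for example, the reflexive Schatten classes. In contrast to the one-weight theory, the scalar inequality alone is not sufficient (Remark~\ref{rem:example}).

We deduce \eqref{eq:upper} from an inequality in which no weights appear. For bounded, compactly supported $a,b\ge0$ put
\begin{align*}
\mathsf H(a,b)&\coloneqq\sup\Bigl\{\Bigl|\int (H\phi)\,\psi\Bigr| : |\phi|\le a,\ |\psi|\le b\Bigr\},\\
\mathsf M_q(a,b)&\coloneqq\sup\Bigl\{\sum_k|I_k|\av{|\phi_k|}_{I_k}\av{|\psi_k|}_{I_k} : \|(\phi_k)\|_{\ell^q}\le a,\ \|(\psi_k)\|_{\ell^{q'}}\le b\Bigr\},
\end{align*}
where the constraints are pointwise and the intervals are arbitrary.

\begin{theorem}\label{thm:form}
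Let $X$, $r$ and $s$ be as in Theorem~\ref{thm:main}. If $F\colon\R\to X$ and $G\colon\R\to X^*$ are strongly measurable, $\|F\|\le a$ and $\|G\|\le b$, then
\[
\Bigl|\int_\R\av{HF,G}\Bigr|\lesssim_{X,r,s}\mathsf H(a,b)+\mathsf M_r(a,b)+\mathsf M_s(a,b).
\]
\end{theorem}

In particular, the argument applies equally to other pairs of function spaces, for instance to $L^p$--$L^q$ and weak type $(p,p)$ estimates. In Section~\ref{sec:mult} we give an application to operator-valued multipliers. We do not settle whether \eqref{eq:upper} can hold at the endpoints $r=\ty(X)$, $s=\co(X)$, and we do not treat general Mikhlin symbols or higher dimensions.

The proof works along Brownian paths in the upper half-plane. We sample a path at a sparse sequence of stopping times and write each increment of the conjugate function of $F$ as a vector times an increment of the scalar conjugate function of $a$, plus an error. The main step (Proposition~\ref{prop:var}) bounds the \emph{variation} of this scalar process along suitable partitions. Such a bound is only available on a part of the path; on the remaining part we move $H$ to $G$.

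Several ingredients are adapted from earlier work. The sparse stopping times follow Lacey~\cite{LacA2} and Domelevo and Petermichl~\cite{DP}, and the use of quantiles follows Lerner~\cite{Ler} and~\cite{CLR}. Lemma~\ref{lem:stopped} rests on the theorem of Cotlar and Sadosky~\cite{CS}, and Lemma~\ref{lem:vertical} is a variant of the comparison of Burkholder, Gundy and Silverstein~\cite{BGS}. The decomposition of a martingale by the size of its jumps is familiar from variational inequalities~\cite{PX}. A change of density is also the first step of~\cite{LSSW}.

\section{Preliminaries}

\subsection{The basic setting}

Banach spaces are complex and duality pairings are bilinear. We refer to~\cite{HNVW} for the following facts. If $X$ is a UMD space, then so is $X^*$, and $\co(X^*)\le\ty(X)'$. Moreover, for $c>\co(X)$, every $X$-valued martingale satisfies
\begin{equation}\label{eq:cotype}
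\E\sum_j\|f_{j+1}-f_j\|^c\lesssim_{X,c}\sup_j\E\|f_j\|^c .
\end{equation}

We write $P[h]$ for the Poisson extension of $h$ to the upper half-plane $\C_+$, and $\tilde h=Hh$. When a function is named by a single letter, its extension is denoted by the same letter. Thus, on $\C_+$, the expression $ab$ means $P[a]P[b]$.

\subsection{Brownian motion and sparse sequences}

Let $Z$ be planar Brownian motion, stopped at the time $\zeta$ when it reaches $\R$, and let $\PP_z$ be its law when started at $z\in\C_+$. For $R>0$ put $\PP=\PP^R=\int_\R\PP_{x+iR}\,dx$. Under this $\sigma$-finite measure, $Z_\zeta$ is distributed according to Lebesgue measure. No constant below depends on $R$. All stopping times are truncated at $\zeta$, and $\E_\tau$, $\PP_\tau$ denote conditioning on the past of $\tau$.

For a function $h$ on $\R$, the process $h_t=P[h](Z_t)$ is a continuous martingale with terminal value $h_\zeta=h(Z_\zeta)$. If $h\ge0$, then
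\begin{equation}\label{eq:doob}
\PP_\tau\Bigl(\sup_{t\ge\tau}h_t\ge\lambda\Bigr)\le h_\tau/\lambda .
\end{equation}
For an integrable $a\ge0$ we write $\E^a$ for integration with respect to the finite measure $\PP^a=a_\zeta\,\PP$. If $h$ vanishes wherever $a$ does, then $h_t/a_t$ is a $\PP^a$-martingale.

Let $X$ be a UMD space and $D\in L^2(\R;X)$. The gradient of $\tilde D$ is the gradient of $D$ rotated by a right angle. By Garling's theorem~\cite{Gar}, the $L^2$-norm of an $X$-valued stochastic integral is comparable to the one obtained by integrating against an independent copy of the Brownian motion. The latter is rotation invariant, so
$\E_z\|\tilde D_\tau-\tilde D_0\|^2\le C_X\E_z\|D_\tau-D_0\|^2$
for every stopping time $\tau$. Stopping when $\|D_t-D_0\|$ exceeds $\lambda\ge0$, we obtain for every $K>0$
\begin{equation}\label{eq:conj}
\PP_z\Bigl(\sup_t\|\tilde D_t-\tilde D_0\|>K\lambda\Bigr)\le\PP_z\Bigl(\sup_t\|D_t-D_0\|>\lambda\Bigr)+C_XK^{-2}.
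\end{equation}

A sequence of stopping times $0=S_0\le S_1\le\cdots$ is called \emph{sparse} if
\[
\PP_{S_j}(S_{j+1}<\zeta)\le\tfrac12\qquad\text{for all }j.
\]
Given such a sequence, we abbreviate $h_{S_j}$, $\E_{S_j}$, $\PP_{S_j}$ to $h_j$, $\E_j$, $\PP_j$, and we write $\Delta_jh=h_{j+1}-h_j$. An \emph{index} is an integer $j\ge0$ with $S_j<\zeta$. Almost every path has finitely many indices, and sums over $j$ extend over indices only.

\begin{lemma}\label{lem:sparse}
Let $(S_j)$ be sparse, let $\xi_j\ge0$ be adapted and let $a\ge0$ be integrable. Then
\begin{equation}\label{eq:sparse}
\E_k\sum_{j\ge k}\xi_j\le2\,\E_k\sup_{j\ge k}\xi_j,
\qquad
\PP_k\Bigl(\sum_{j\ge k}a_j>\lambda\Bigr)\le\frac{32a_k}{\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\E_k\xi_j\le2\E_k\xi_j\one_{\{S_{j+1}=\zeta\}}$, and only the last index satisfies $S_{j+1}=\zeta$. This gives the first inequality. Now take $\xi_j=\min(a_j,\lambda)$, and let $\Sigma$ and $\xi^*$ be the sum and the supremum over $j\ge k$. Then
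\[
\E_k\Sigma^2\le2\E_k\sum_{j\ge k}\xi_j\,\E_j\sum_{i\ge j}\xi_i\le4\E_k(\Sigma\xi^*).
\]
The left side is finite because the number of indices has geometric tails. Hence $\E_k\Sigma^2\le16\E_k(\xi^*)^2\le32\lambda a_k$ by \eqref{eq:doob}. Finally, $\sum_{j\ge k}a_j>\lambda$ implies $\Sigma\ge\lambda$.
\end{proof}

\subsection{A change of density}

Until the end of Section~\ref{sec:UMD} we fix $X,r,s,a,b$ as in Theorem~\ref{thm:form}, and implicit constants depend only on $X,r,s$. We may assume that $a$ and $b$ are nonzero and, by homogeneity, that
\[
\mathsf H(a,b)+\mathsf M_r(a,b)+\mathsf M_s(a,b)\le1 .
\]

\begin{lemma}\label{lem:density}
There is a function $\rho\ge(1+x^2)^{-1}$ with $\|\rho\|_1\lesssim1$ such that
\begin{equation}\label{eq:L2}
\Bigl|\int H(\phi a)\,\psi b\Bigr|\le\|\phi\|_{L^2_\rho}\|\psi\|_{L^2_\rho}\qquad\text{for all bounded }\phi,\psi,
\end{equation}
and such that, for $q\in\{r,s\}$ and all intervals $I$,
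\begin{equation}\label{eq:Aq}
\av{a^{q'}\rho^{1-q'}}_I^{1/q'}\,\av{b^q\rho^{1-q}}_I^{1/q}\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be a compact interval containing the supports of $a$ and $b$. The form in \eqref{eq:L2} has norm at most one on $C(J)\times C(J)$. By Grothendieck's theorem (see~\cite{Pis}) it is dominated by $K_G\|\phi\|_{L^2(\lambda_1)}\|\psi\|_{L^2(\lambda_2)}$ for two probability measures $\lambda_1,\lambda_2$ on $J$.

For $q\in\{r,s\}$, consider the functions
\[
(x,y)\mapsto\sum_k\Bigl(\frac{\phi_k(x)^q}q+\frac{\psi_k(y)^{q'}}{q'}-|I_k|\av{\phi_ka}_{I_k}\av{\psi_kb}_{I_k}\Bigr),\qquad 0\le\phi_k,\psi_k\in C(J).
\]
They form a convex cone in $C(J\times J)$, and each has a nonnegative maximum since $\mathsf M_q(a,b)\le1$. By the Hahn--Banach theorem, some probability measure on $J\times J$ is nonnegative on this cone.

Let $\lambda$ be $K_G$ times the sum of $\lambda_1$, $\lambda_2$ and the marginals of the two measures just found. After optimizing over the scaling $(t\phi,\psi/t)$, we have \eqref{eq:L2} with $\lambda$ in place of $\rho$, and
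\[
|I|\av{|\phi|a}_I\av{|\psi|b}_I\le\|\phi\|_{L^q(\lambda)}\|\psi\|_{L^{q'}(\lambda)},\qquad q\in\{r,s\}.
\]
These inequalities extend to bounded Borel functions by bounded approximation almost everywhere with respect to $\lambda+dx$. Their left sides do not change if $\phi,\psi$ are set to zero on a Lebesgue null set, so $\lambda$ may be replaced by its absolutely continuous part $\rho_0\,dx$. Put $\rho=\rho_0+(1+x^2)^{-1}$. Optimizing over $\phi$ and $\psi$ gives \eqref{eq:Aq}.
\end{proof}

Note that $s>2$ and $r'>2$, and that the conclusions of the lemma are symmetric under $(a,b,s)\leftrightarrow(b,a,r')$. On $\R$ define the bounded, compactly supported functions $u=a^2/\rho$ and $v=b^2/\rho$. On $\C_+$ define
\begin{gather*}
A=\Bigl(\frac{P[\sqrt{a\rho}\,]}{a}\Bigr)^2,\qquad B=\Bigl(\frac{P[\sqrt{b\rho}\,]}{b}\Bigr)^2,\qquad \mu=aA,\qquad\nu=bB,\\
\kappa=\frac{ab}{\max(\mu,\nu)}=\frac{\min(\mu,\nu)}{AB}.
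\end{gather*}
A subscript $t<\zeta$ again means evaluation at $Z_t$. We also set $\mu_\zeta=\nu_\zeta=\rho(Z_\zeta)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\normalfont(\alph*)]
\item For $\gamma>0$ we have $P[a^{1+\gamma}\rho^{-\gamma}]\ge aA^{-\gamma}$, and likewise for $b$. In particular, $a^2\le u\mu$ and $b^2\le v\nu$.
\item On $\C_+$ we have $uv\le1$. Hence $ab\le\sqrt{\mu\nu}$, $ub^2\le\nu$ and $\kappa\le1$.
\item The process $\sqrt{A_t}$ is a $\PP^a$-martingale with squared $L^2$-norm at most $\|\rho\|_1$. For stopping times $\tau\le\tau'$ we have $\mu_\tau\le\E_\tau\mu_{\tau'}$ and $\E\mu_\tau\le\|\rho\|_1$. The same holds for $b$, $B$ and $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\sqrt{A(z)}$ is the mean of $\sqrt{\rho/a}$ with respect to the probability measure proportional to $a$ times the Poisson kernel at $z$. So (a) is Jensen's inequality, and $\sqrt{A_t}$ is the $\PP^a$-martingale with terminal value $\sqrt{\rho/a}$. The rest of (c) follows from the Cauchy--Schwarz inequality, since $\sqrt{a_t\mu_t}$ is a martingale.

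For (b), fix $z\in\C_+$ and let $\chi(x)=(x-z)/(x-\bar z)$. By \eqref{eq:L2}, $\sqrt v\,H\sqrt u$ is a contraction on $L^2(\R)$. The operator $H-\bar\chi H\chi$ has the kernel
\[
\frac{2i\Im z}{\pi(x-z)(t-\bar z)}.
\]
Hence $\sqrt v\,(H-\bar\chi H\chi)\sqrt u$ has norm $2\sqrt{u(z)v(z)}$, and this is at most $2$.
\end{proof}

\section{Two Scalar Estimates}

\subsection{The stopped conjugate function}

The first estimate localizes \eqref{eq:L2} to a stochastic interval. Its point is that the right side contains $\mu$ and $\nu$, which may be much smaller than $P[\rho]$.

\begin{lemma}\label{lem:stopped}
For stopping times $\tau\le\tau'$,
\[
\E_\tau\bigl(|\tilde a_{\tau'}-\tilde a_\tau|\,b_{\tau'}\bigr)\le2\,\E_\tau(\mu_{\tau'}+\nu_{\tau'}).
\]
\end{lemma}

\begin{proof}
On $\R$ put $U=u+\|v\|_\infty^{-1}$ and $W=2/U$. Then $W$ is bounded, and $v\le W$ because $uv\le1$. Since $\sqrt u\,H\sqrt v$ is a contraction, $\|\sqrt U\,H\sqrt v\|^2\le2$. Taking adjoints gives
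\[
\int|Hf|^2v\le\int|f|^2W,\qquad f\in L^2(\R).
\]
We recall the argument of~\cite{CS}. Factor $g\in H^1(\C_+)$ as $f_1f_2$ with $f_i\in H^2(\C_+)$ and $|f_i|^2=|g|$ on $\R$, and take $f=f_1+\bar f_2$. Since $|Hf|=|f_1-\bar f_2|$ and $g$ may be multiplied by a unimodular constant, we get
$|\int g(W+v)|\le\int|g|(W-v)$.
By the Hahn--Banach theorem there is $h\in H^\infty(\C_+)$ with $|W+v-h|\le W-v$ on $\R$. Consequently $\Re h\ge0$ and, for all $\xi\in\C$,
\[
2W(\Re\xi)^2-2v(\Im\xi)^2=(W-v)|\xi|^2+(W+v)\Re(\xi^2)\ge\Re(h\xi^2).
\]

Suppose that $\xi_t$, $t\ge\tau$, is a square integrable martingale of the form $\xi_\tau+\int_\tau^t\Phi\,dZ$ with $\xi_\tau$ real. By It\^o's formula, $h_t\xi_t^2$ is a martingale, and its initial value has nonnegative real part. Therefore
\begin{equation}\label{eq:lift}
\E_\tau\, v_\zeta(\Im\xi_\zeta)^2\le\E_\tau\, W_\zeta(\Re\xi_\zeta)^2 .
\end{equation}

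Consider the holomorphic functions $\alpha=a+i\tilde a$ and $\beta=U+i\tilde u$, and the bounded variable $\varphi=a_{\tau'}/U_{\tau'}$. We apply \eqref{eq:lift}, starting at $\tau$ and at $\tau'$ respectively, to the martingales with terminal values
\[
a_\tau+(\alpha_{\tau'}-\alpha_\tau)+\varphi(\beta_\zeta-\beta_{\tau'})
\qquad\text{and}\qquad
a_{\tau'}+\varphi(\beta_\zeta-\beta_{\tau'}).
\]
Both have real part $\varphi U_\zeta$, and their imaginary parts differ by $\tilde a_{\tau'}-\tilde a_\tau$. Using Lemma~\ref{lem:basic}(a), we obtain
\[
\E_\tau\, v_{\tau'}(\tilde a_{\tau'}-\tilde a_\tau)^2\le8\,\E_\tau\,\varphi^2U_\zeta=8\,\E_\tau\frac{a_{\tau'}^2}{U_{\tau'}}\le8\,\E_\tau\mu_{\tau'} .
\]
The claim follows from $b_{\tau'}^2\le v_{\tau'}\nu_{\tau'}$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{An embedding for sparse sequences}

The second estimate is where \eqref{eq:Aq} is used.

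\begin{proposition}\label{prop:embed}
Let $1<q<s$, let $(S_j)$ be sparse, and let $\xi_j\ge0$ vanish unless $\nu_j\le2\mu_j$. Then
\[
\E\sum_j\xi_ja_jb_j\lesssim_q\Bigl(\E\sum_j\xi_j^q\mu_j\Bigr)^{1/q}.
\]
\end{proposition}

For the proof we consider, for $\varepsilon\in(0,1]$, the function
\[
\Theta=\min(\mu,\nu)\,\kappa^\varepsilon=AB\,\kappa^{1+\varepsilon}
\]
and its vertical majorant $\Theta^\uparrow(x+iy)=\sup_{y'\ge y}\Theta(x+iy')$.

\begin{lemma}\label{lem:theta}
We have $\E\sup_{t<\zeta}\Theta(Z_t)\lesssim_\varepsilon1$.
\end{lemma}

\begin{proof}
Let $T_0=0$, and let $T_{k+1}$ be the first time after $T_k$ at which $A_t/A_{T_k}\notin(\frac14,4)$. If $T_{k+1}<\zeta$, then $A_{T_{k+1}}\le4(\sqrt{A_{T_{k+1}}}-\sqrt{A_{T_k}})^2$. By Lemma~\ref{lem:basic}(c) and orthogonality,
\begin{equation}\label{eq:restart}
\E\sum_{T_k<\zeta}\mu_{T_k}=\E^a\sum_{T_k<\zeta}A_{T_k}\lesssim1 .
\end{equation}
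Define $T'_k$ in the same way from $B$. The two sequences together partition $[0,\zeta)$ into intervals on which $A$ and $B$ are constant up to a factor $16$. Note that $\kappa\le\min(1,a/B)$. So on an interval beginning at $T=T_k$,
\[
\Theta(Z_t)\lesssim A_TB_T\min\Bigl(1,\ \sup_{t'\ge T}a_{t'}/B_T\Bigr)^{1+\varepsilon}.
\]
By \eqref{eq:doob}, the conditional expectation of the right side at time $T$ is at most $(1+\varepsilon^{-1})\mu_T$. Now sum using \eqref{eq:restart}. Intervals beginning at some $T'_k$ are treated symmetrically.
\end{proof}

\begin{lemma}\label{lem:vertical}
We have $\E\sup_{t<\zeta}\Theta^\uparrow(Z_t)\lesssim_\varepsilon1$.
\end{lemma}

\begin{proof}
Let $O_\lambda$ be the union of the intervals $(x-y,x+y)$ for which $\Theta(x+iy)>\lambda$. Wherever $\Theta^\uparrow>\lambda$ we have $P[\one_{O_\lambda}]\ge\frac12$. By \eqref{eq:doob},
\[
\PP\Bigl(\sup_t\Theta^\uparrow(Z_t)>\lambda\Bigr)\le2|O_\lambda|.
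\]
By Lemma~\ref{lem:theta} and Fatou's lemma it therefore suffices to show that, for an absolute $c_0>0$,
\begin{equation}\label{eq:hit}
|O_\lambda|\lesssim\liminf_{R\to\infty}\PP^R\Bigl(\sup_t\Theta(Z_t)>c_0\lambda\Bigr).
\end{equation}

Take finitely many points $z_k=x_k+iy_k$ with $\Theta(z_k)>\lambda$ whose intervals $I_k=(x_k-y_k,x_k+y_k)$ are disjoint. By Harnack's inequality, $\Theta>c_0\lambda$ on the discs $|z-z_k|\le y_k/2$. Outside these discs,
\[
\Gamma(z)\coloneqq\sum_k\log\Bigl|\frac{z-\bar z_k}{z-z_k}\Bigr|\le\sum_k\frac{2y_k\Im z}{|z-z_k|^2}\le16\pi\sum_kP[\one_{I_k}](z)\le16\pi,
\]
because $|z-t|\le4|z-z_k|$ for $t\in I_k$. The function $\Gamma$ is harmonic there and vanishes on $\R$. So Brownian motion started at $z$ hits one of the discs with probability at least $\Gamma(z)/(16\pi)$. For large $R$ we have $\int\Gamma(x+iR)\,dx=\pi\sum_k|I_k|$. The Vitali covering lemma now gives \eqref{eq:hit}.
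\end{proof}

Condition \eqref{eq:Aq} need not remain true if both averages are replaced by Poisson integrals, since the tail of $b$ may dominate. We get around this by moving vertically upwards.

\begin{lemma}\label{lem:up}
For $1<q<s$ there is $\varepsilon\in(0,1]$ such that $\mu\kappa^{q'}\lesssim\Theta^\uparrow$ on $\{\nu\le2\mu\}$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ with $\gamma\coloneqq s'(1-\delta)-1>0$, and put $w=P[a^{s'}\rho^{1-s'}]$. Call $z=x+iy$ \emph{regular} if $\mu(z)\le\nu(z)$ or $b(x+2iy)\le2^{1-\delta}b(z)$. We claim that
\begin{equation}\label{eq:regular}
w\,b^{s'}\lesssim\nu\qquad\text{at regular points.}
\end{equation}
If $\mu(z)\le\nu(z)$, then H\"older's inequality and Lemma~\ref{lem:basic}(b) give
\[
wb^{s'}\le a^{2-s'}u^{s'-1}b^{s'}=(ab)^{2-s'}(ub^2)^{s'-1}\le\nu .
\]

In the other case, choose $L=L(\delta)\ge1$ such that, outside $I=(x-Ly,x+Ly)$, the Poisson kernel at $x+2iy$ is at least $2^{1-\delta/2}$ times the one at $z$. Then $P[b\one_{\R\setminus I}](z)\le2^{-\delta/2}b(z)$, and so $b(z)\lesssim\av b_I$. Also $\av{\sqrt{b\rho}}_I\lesssim P[\sqrt{b\rho}\,](z)$. By Jensen's inequality,
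\[
\av{b^s\rho^{1-s}}_I\ge\av b_I\Bigl(\frac{\av{\sqrt{b\rho}}_I}{\av b_I}\Bigr)^{2(1-s)}\gtrsim b(z)B(z)^{1-s}.
\]
Applying \eqref{eq:Aq} on the intervals $2^kI$ and using $s'<2$, we find
\[
w(z)\lesssim\sum_{k\ge0}2^{-k}\av{a^{s'}\rho^{1-s'}}_{2^kI}\le\sum_{k\ge0}2^{-k}2^{k(s'-1)}\av{b^s\rho^{1-s}}_I^{1-s'}\lesssim b(z)^{1-s'}B(z).
\]
This proves \eqref{eq:regular}.

Now suppose that $\nu(z)\le2\mu(z)$. Let $l\ge0$ be minimal such that $z_l=x+i2^ly$ is regular; it exists because $b$ is bounded. Doubling the height changes a positive harmonic function by a factor of at most $2$. Hence it changes $\mu$ and $\nu$ by at most $8$, and $\kappa$ by at most $32$. By minimality of $l$,
\[
\nu(z_l)\lesssim\mu(z_l),\qquad b(z)\le2^{-l(1-\delta)}b(z_l).
\]
By Lemma~\ref{lem:basic}(a), $\mu\kappa^{s'}\le aA^{1-s'}b^{s'}\le wb^{s'}$. Therefore
\[
(\mu\kappa^{s'})(z)\le2^{-l\gamma}(wb^{s'})(z_l)\lesssim2^{-l\gamma}\min(\mu,\nu)(z_l).
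\]
Since $\kappa(z)\le\min(1,2^{5l}\kappa(z_l))$, the choice $\varepsilon=\min(\gamma/5,\,q'-s')$ gives $(\mu\kappa^{q'})(z)\lesssim\Theta(z_l)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
By \eqref{eq:sparse} and Lemmas~\ref{lem:vertical} and~\ref{lem:up},
\[
\E\sum_j\one_{\{\nu_j\le2\mu_j\}}\mu_j\kappa_j^{q'}\lesssim\E\sup_{t<\zeta}\Theta^\uparrow(Z_t)\lesssim_q1 .
\]
On $\{\nu\le2\mu\}$ we have $ab\le2\mu\kappa$, so the claim follows from H\"older's inequality.
\end{proof}

\section{The Hilbert Transform with Values in a UMD Space}\label{sec:UMD}

In this section we prove Theorem~\ref{thm:form}. Fix exponents $\co(X)<c<q<s$.

\subsection{The stopping times}

On $\C_+$ put $f=F/a$. Then $\|f\|\le1$, and $f_t$ is a $\PP^a$-martingale. For $z\in\C_+$ let $D^z=F-f(z)a$, so that $D^z(z)=0$, and let $\theta(z)\ge0$ be the smallest number such that
\[
\PP_z\Bigl(\sup_t\|D^z_t\|>\theta(z)a(z)\Bigr)\le\tfrac18 .
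\]
This defines a Borel function, and $\theta\le16$ by \eqref{eq:doob}.

Let $S_0=0$. Given $S_j<\zeta$, let $S_{j+1}$ be the infimum of the times $t\ge S_j$ at which one of the inequalities
\begin{equation}\label{eq:stop}
a_t\le Ka_j,\qquad|\tilde a_t-\tilde a_j|\le Ka_j,\qquad
\|\tilde F_t-\tilde F_j-f_j(\tilde a_t-\tilde a_j)\|\le K\theta_ja_j,
\end{equation}
or one of the three corresponding inequalities for $(G,b)$, fails. By \eqref{eq:doob} and \eqref{eq:conj}, the conditional probability that one of the inequalities \eqref{eq:stop} ever fails is at most $\frac18+o(1)$ as $K\to\infty$. Here the middle one is handled by \eqref{eq:conj} with $\lambda=\sqrt K a_j$. We fix $K=K(X)\ge1$ so large that $(S_j)$ is sparse. By continuity, \eqref{eq:stop} still holds at $t=S_{j+1}$.

\begin{lemma}\label{lem:quantile}
For every index $k$ we have $\E^a_k\sum_{j\ge k}\theta_j^c\lesssim1$.
\end{lemma}

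\begin{proof}
Fix an index $j$ with $\theta_j>0$. Let $T$ be the minimum of $S_{j+5}$ and the first time after $S_j$ at which $\|F_t-f_ja_t\|=\theta_ja_j/2$. Conditionally on the past of $S_j$, this level is reached before $\zeta$ with probability at least $\frac18$. Each of the events $\{S_{j+5}<\zeta\}$ and $\{\sup_{t\ge S_j}a_t>32a_j\}$ has conditional probability at most $\frac1{32}$. So with probability at least $\frac1{16}$ we have $a_T\le32a_j$ and $\|f_T-f_j\|=\theta_ja_j/(2a_T)$. It follows that
\[
\theta_j^c\lesssim\E_j\Bigl(\frac{a_T}{a_j}\|f_T-f_j\|^c\Bigr)=\E^a_j\|f_T-f_j\|^c\le\E^a_j\|f_{j+5}-f_j\|^c .
\]
Now sum over $j\ge k$ and apply \eqref{eq:cotype} under $\PP^a_k$.
\end{proof}

Let $\bar A_j$ be the least integer power of $2$ that is at least $\max_{i\le j}A_i$. By Lemma~\ref{lem:basic}(c) and Doob's inequality, $\E^a\sup_j\bar A_j\lesssim1$. Writing $\bar A_j$ as the sum of its increments, we see that for adapted $\xi_j\ge0$
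\begin{equation}\label{eq:carleson}
\E^a_k\sum_{j\ge k}\xi_j\le N\ \text{ for all }k
\quad\Longrightarrow\quad
\E\sum_j\xi_ja_j\bar A_j=\E^a\sum_j\xi_j\bar A_j\lesssim N .
\end{equation}

\subsection{Direct and dual indices}

Call the index $0$ \emph{direct} if $\nu_0\le\mu_0$, and \emph{dual} otherwise. An index $j+1$ is of the same kind as $j$, unless $j$ is direct and $\nu_{j+1}>2\mu_{j+1}$, or $j$ is dual and $\mu_{j+1}>2\nu_{j+1}$. In these two cases the kind changes, and we call $j+1$ a \emph{switch}. Thus $\nu_j\le2\mu_j$ at direct indices and $\mu_j\le2\nu_j$ at dual ones.

A \emph{block} is a maximal interval $[m,n)$ of direct indices on which $\bar A_j$ is constant. The endpoints of the successive blocks are stopping times for the filtration of $(S_j)$.

\begin{lemma}\label{lem:blocks}
We have $\E^b\sum_{[m,n)}|\tilde a_n-\tilde a_m|\lesssim1$, where the sum runs over all blocks.
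\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stopped} it is enough to show that $\E\sum_{[m,n)}(\mu_n+\nu_n)\lesssim1$. A block can end for three reasons.

First, $S_n=\zeta$. This happens at most once and contributes at most $2\|\rho\|_1$.

Second, $n$ is direct and $\bar A_n>\bar A_{n-1}$. Then $\mu_n+\nu_n\le3a_n\bar A_n$. The values $\bar A_n$ at such indices are distinct powers of $2$, so the contribution is at most $6\,\E^a\sup_j\bar A_j\lesssim1$.

Third, $n$ is a switch. Put $\pi_j=\mu_j$ if $j$ is direct, $\pi_j=\nu_j$ if $j$ is dual, and $\pi_j=\rho(Z_\zeta)$ if $S_j=\zeta$. The processes $\mu$ and $\nu$ are submartingales, and at a switch one of them is replaced by a value more than twice as large. Hence
\[
\E\pi_{j+1}-\E\pi_j\ge\tfrac12\,\E\,\pi_{j+1}\one_{\{j+1\text{ is a switch}\}}.
\]
Since $\E\pi_j\le\|\rho\|_1$, and $\mu_n+\nu_n\le2\pi_n$ at a switch, the contribution is at most $4\|\rho\|_1$.
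\end{proof}

\subsection{A variational estimate}

We now refine the blocks. The following estimate grows only like $N^{1/q}$ in the expected number $N$ of cuts.

\begin{proposition}\label{prop:var}
Let $N\ge1$, and let $\mathcal J$ be an adapted random set of indices with $\E^a_k\,\#\{j\in\mathcal J:j\ge k\}\le N$ for all $k$. Cut every block at the points of $\mathcal J$, and let $V(\mathcal J)$ be the sum of $|\tilde a_{n'}-\tilde a_{m'}|$ over all resulting intervals $[m',n')$. Then
\[
\E^b\,V(\mathcal J)\lesssim N^{1/q}.
\]
\end{proposition}

\begin{proof}
Consider one block, cut as $m=j_0<j_1<\dots<j_L=n$. Put
\[
\delta_k=|\tilde a_{j_k}-\tilde a_{j_{k-1}}|,\qquad\gamma_k=|\tilde a_n-\tilde a_{j_k}| .
\]
Call $k$ \emph{bad} if $\gamma_k\ge\delta_k/4>0$; this forces $k<L$. We always have $\gamma_{k-1}\ge|\delta_k-\gamma_k|$. So $\gamma_{k-1}-\gamma_k\ge\delta_k/2$ if $k$ is not bad, and $\gamma_{k-1}-\gamma_k\ge-\delta_k$ in any case. Summing over $k$ gives
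\begin{equation}\label{eq:tele}
\sum_{k=1}^L\delta_k\le2|\tilde a_n-\tilde a_m|+3\sum_{k\text{ bad}}\delta_k .
\end{equation}

We charge each bad increment to steps that come after it. Let $\ell_j=K\sum_{i<j}a_i$. By \eqref{eq:stop}, $|\tilde a_j-\tilde a_i|\le|\ell_j-\ell_i|$. For every $1\le k<L$, bad or not, define
\[
E_k=\bigl(\ell_{j_k}+\delta_k/8,\ \ell_{j_k}+\delta_k/4\bigr),\qquad
\mathcal M_k=\{j\in[j_k,n):[\ell_j,\ell_{j+1}]\cap E_k\ne\emptyset\}.
\]
If $k$ is bad, then $E_k\subset(\ell_{j_k},\ell_n)$. The intervals $(\ell_{j_k}-\delta_k,\ell_{j_k})$ are pairwise disjoint, and each lies in the concentric dilate $19E_k$. Dilating a family of intervals by $19$ increases the measure of their union by a factor of at most $19$, as one sees by considering the components of the union. Hence
\begin{equation}\label{eq:charge}
\sum_{k\text{ bad}}\delta_k\le19\Bigl|\bigcup_{k\text{ bad}}E_k\Bigr|\le19K\sum_{j\in\bigcup_k\mathcal M_k}a_j .
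\end{equation}

Let $\mathcal M$ be the union of the sets $\mathcal M_k$ over all blocks and all $k$. It consists of direct indices, and it is adapted because $\ell_{j+1}$ is known at time $S_j$. By \eqref{eq:tele}, \eqref{eq:charge}, Lemma~\ref{lem:blocks} and Proposition~\ref{prop:embed},
\[
\E^b\,V(\mathcal J)\lesssim1+\E\sum_{j\in\mathcal M}a_jb_j\lesssim1+\Bigl(\E\sum_{j\in\mathcal M}\mu_j\Bigr)^{1/q}.
\]
It remains to bound the last expectation by a multiple of $N$.

If $j\in\mathcal M_k$ and $j>j_k$, then $K\sum_{j_k\le i<j}a_i\le\delta_k/4$, and so also $a_j\le Ka_{j-1}\le\delta_k/4$. Moreover, $\mathcal M_k$ is empty unless $K\sum_{i\ge j_k}a_i>\delta_k/8$. Therefore
\[
\sum_{j\in\mathcal M_k}a_j\le a_{j_k}+\delta_k\one_{\{8K\sum_{i\ge j_k}a_i>\delta_k\}} .
\]
Since $\delta_k$ is known at time $S_{j_k}$, the weak type estimate in \eqref{eq:sparse} yields
$\E_{j_k}\sum_{j\in\mathcal M_k}a_j\lesssim a_{j_k}$.
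Within the block, $\mu_j\le a_j\bar A_{j_k}$. Summing over all cuts and using \eqref{eq:carleson}, we conclude that
\[
\E\sum_{j\in\mathcal M}\mu_j\lesssim\E\sum_{j\in\mathcal J}a_j\bar A_j\lesssim N.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:form}}

We have
\[
\int_\R\av{HF,G}=\E\av{\tilde F_0,G_0}+\sum_j\E\av{\Delta_j\tilde F,\Delta_jG}.
\]
The first term is at most $\|HF\|_2\|G(\cdot+iR)\|_2$ in modulus, and so tends to zero as $R\to\infty$. By the Cauchy--Riemann equations,
$\E_j\av{\Delta_j\tilde F,\Delta_jG}=-\E_j\av{\Delta_jF,\Delta_j\tilde G}$.
Using this at the dual indices, we see that the series equals
\begin{equation}\label{eq:split}
\E\Bigl\langle\sum_{j\text{ direct}}\Delta_j\tilde F,\,G_\zeta\Bigr\rangle-\E\Bigl\langle F_\zeta,\sum_{j\text{ dual}}\Delta_j\tilde G\Bigr\rangle .
\end{equation}
All sums converge absolutely, since $\|\Delta_j\tilde F\|\lesssim a_j$, $\|\Delta_j\tilde G\|\lesssim b_j$ and $\E\sum_ja_jb_j<\infty$ by \eqref{eq:sparse}.

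The two terms in \eqref{eq:split} are exchanged by $(F,a,X,s)\leftrightarrow(G,b,X^*,r')$, and $r'>\co(X^*)$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\E^b\Bigl\|\sum_{j\text{ direct}}\Delta_j\tilde F\Bigr\|\lesssim1 .
\end{equation}
By \eqref{eq:stop}, $\|\Delta_j\tilde F-f_j\Delta_j\tilde a\|\le K\theta_ja_j$. Since $\theta_j^q\lesssim\theta_j^c$, Proposition~\ref{prop:embed}, Lemma~\ref{lem:quantile} and \eqref{eq:carleson} give
\[
\E^b\sum_{j\text{ direct}}\theta_ja_j=\E\sum_{j\text{ direct}}\theta_ja_jb_j\lesssim\Bigl(\E\sum_j\theta_j^c\,a_j\bar A_j\Bigr)^{1/q}\lesssim1 .
\]

It remains to treat the terms $f_j\Delta_j\tilde a$. For $l\ge1$ define a set of indices $\mathcal J_l$ as follows. Its first element is $0$, and the successor of $i\in\mathcal J_l$ is the first index $j>i$ with $\|f_j-f_i\|>2^{-l}$. Applying \eqref{eq:cotype} to $f$ sampled along $\mathcal J_l$, we get
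\[
\E^a_k\,\#\{j\in\mathcal J_l:j\ge k\}\lesssim2^{lc}.
\]
Put $f^l_j=f_i$, where $i$ is the largest element of $\mathcal J_l$ with $i\le j$. Put also $f^0_j=0$ and $\mathcal J_0=\emptyset$. Then $\|f_j-f_j^l\|\le2^{-l}$, so
\[
f_j=\sum_{l\ge1}(f^l_j-f^{l-1}_j).
\]
The $l$th term has norm at most $3\cdot2^{-l}$, and as a function of $j$ it changes only at points of $\mathcal J_l\cup\mathcal J_{l-1}$. By Proposition~\ref{prop:var} and $c<q$,
\[
\E^b\Bigl\|\sum_{j\text{ direct}}f_j\Delta_j\tilde a\Bigr\|\le3\sum_{l\ge1}2^{-l}\,\E^b\,V(\mathcal J_l\cup\mathcal J_{l-1})\lesssim\sum_{l\ge1}2^{-l(1-c/q)}\lesssim1 .
\]
This proves \eqref{eq:goal} and the theorem.\qed

\section{Two-Weight Inequalities}

\subsection{Sufficiency and necessity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\omega'=\omega^{-1/(p-1)}$. Let $F\in L^p_\sigma(\R;X)$ and $G\in L^{p'}_{\omega'}(\R;X^*)$ be bounded, compactly supported and of norm one. For $a=\|F\|$ and $b=\|G\|$, H\"older's inequality gives $\mathsf H(a,b)\le\N(\C)$ and $\mathsf M_q(a,b)\le[\omega,\sigma]_{p,q}$. Such functions $G$ are norming for $L^p_\omega(\R;X)$, so \eqref{eq:upper} follows from Theorem~\ref{thm:form}.

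For \eqref{eq:lower}, clearly $\N(\C)\le\N(X)$. Let $q\in\{\ty(X),\co(X)\}$. By the Maurey--Pisier theorem~\cite{MP}, the underlying real space of $X$ contains the real spaces $\ell^q_n$ almost isometrically. Splitting into real and imaginary parts gives $\N(\ell^q)\le2\N(X)$. It remains to show that, for every $q\in(1,\infty)$,
\begin{equation}\label{eq:fejer}
[\omega,\sigma]_{p,q}\lesssim\N(\ell^q).
\end{equation}
With $e_\lambda(x)=e^{i\lambda x}$, the operator $\frac1{2i}(e_\lambda He_{-\lambda}-e_{-\lambda}He_\lambda)$ is convolution with $\sin(\lambda x)/(\pi x)$. Apply it in the $k$th coordinate with $\lambda=\eta/|I_k|$ and average over $\eta\in[0,1]$. The resulting operator has norm at most $\N(\ell^q)$, and its $k$th coordinate is convolution with
\[
\frac{|I_k|\,(1-\cos(x/|I_k|))}{\pi x^2}\gtrsim\frac{\one_{\{|x|\le|I_k|\}}}{|I_k|}.
\]
This proves \eqref{eq:Apq} for bounded, compactly supported $f_k\ge0$, and monotone convergence gives \eqref{eq:fejer}.
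\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The spaces $\ell^q$ are UMD, so (i) implies (ii). By \eqref{eq:fejer}, (ii) implies (iii). By \eqref{eq:upper}, (iii) implies (i).
\end{proof}

\subsection{The conditions on the weights}

The following reformulation of \eqref{eq:Apq} uses the argument behind Sawyer's theorem on the maximal operator~\cite{Saw}.

\begin{proposition}\label{prop:sawyer}
Let $1<q<p$ and $e=p/(p-q)$, and let $\mathfrak T^e$ be the best constant in \eqref{eq:sawyer}. Then $[\omega,\sigma]_{p,q}^q\eqsim_{p,q}\mathfrak T$. For $q>p$ the same holds with $(p,q,\omega,\sigma')$ replaced by $(p',q',\sigma',\omega)$ in the testing condition and with the power $q'$ on the left.
\end{proposition}

\begin{proof}
The second assertion follows from the first by duality. For $g\ge0$ let
\[
\mathfrak Mg=\sup_I\av{\sigma'}_I^{q-1}\av{g\omega}_I\one_I,
\]
regarded as an operator $L^e_\omega\to L^e_{\sigma'}$. It is dominated by the sum of its versions $\mathfrak M_{\mathcal D}$ for three dyadic grids, and we may restrict each $\mathcal D$ to finitely many intervals. Clearly $\mathfrak T\le\|\mathfrak M\|$. Let $\mathcal P\subset\mathcal D$ be the principal intervals of $g$, selected when the $\omega$-average $\av g^\omega_J$ doubles. Then
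\[
\|\mathfrak M_{\mathcal D}g\|^e_{L^e_{\sigma'}}\le(2\mathfrak T)^e\sum_{J\in\mathcal P}(\av g^\omega_J)^e\omega(J)\lesssim\mathfrak T^e\|g\|^e_{L^e_\omega}.
\]
Thus $\|\mathfrak M\|\eqsim\mathfrak T$.

Write $f_k=h_k\sigma'$ in \eqref{eq:Apq}. By Jensen's inequality,
\[
\int\sum_k|\av{f_k}_{I_k}|^q\one_{I_k}\,g\omega\le\int\sum_k|h_k|^q\,(\mathfrak Mg)\,\sigma'.
\]
Since $e=(p/q)'$, this gives $[\omega,\sigma]^q_{p,q}\le\|\mathfrak M\|$.

Conversely, choose disjoint sets $E_I\subset I$ on which the supremum defining $\mathfrak M_{\mathcal D}g$ is attained at $I$. For $h\ge0$ put $c_I=\sigma'(I)^{-1}\int_{E_I}h\sigma'$. Using \eqref{eq:Apq} with $f_I=c_I^{1/q}\one_I\sigma'$, we obtain
\[
\int(\mathfrak M_{\mathcal D}g)\,h\sigma'=\int\sum_Ic_I\av{\sigma'}_I^q\one_I\,g\omega\le[\omega,\sigma]_{p,q}^q\Bigl\|\sum_Ic_I\one_I\Bigr\|_{L^{p/q}_{\sigma'}}\|g\|_{L^e_\omega}.
\]
By the dual form of Doob's inequality, $\|\sum_Ic_I\one_I\|_{L^{p/q}_{\sigma'}}\lesssim\|h\|_{L^{p/q}_{\sigma'}}$. Hence $\|\mathfrak M\|\lesssim[\omega,\sigma]^q_{p,q}$.
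\end{proof}

\begin{remark}
The cases $q=\infty$ and $q=1$ of \eqref{eq:Apq} follow from the boundedness of the Hardy--Littlewood maximal operator $L^p_\sigma\to L^p_\omega$ and $L^{p'}_{\omega'}\to L^{p'}_{\sigma'}$, respectively. By interpolation, these two bounds imply \eqref{eq:Apq} for all $q$. So under them the scalar inequality for $H$ extends to every UMD space. The two maximal bounds do not by themselves imply the scalar inequality~\cite{RS}.
\end{remark}

\begin{remark}\label{rem:measures}
Theorem~\ref{thm:main} also holds for Radon measures $\sigma'$ and $\omega$. In this case let $\N(X)$ be the best constant in
\[
\Bigl|\iint\frac{\av{f(t),g(x)}}{\pi(x-t)}\,d\sigma'(t)\,d\omega(x)\Bigr|\le\N(X)\|f\|_{L^p(\sigma';X)}\|g\|_{L^{p'}(\omega;X^*)}
\]
for bounded $f,g$ with disjoint compact supports. Define the constants $[\,\cdot\,]_{p,q}$ in the same way from the forms $\sum_k|I_k|^{-1}\int_{I_k}f_k\,d\sigma'\int_{I_k}g_k\,d\omega$. The proof of \eqref{eq:lower} is unchanged.

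For \eqref{eq:upper}, take $f,g$ of norm one and apply Theorem~\ref{thm:form} to the mollifications $F,G,a,b$ of $f\sigma'$, $g\omega$, $\|f\|\sigma'$, $\|g\|\omega$ at scale $\varepsilon$. These are averages of translates by at most $\varepsilon$. The kernel is Lipschitz near the product of the supports, so $\mathsf H(a,b)\le\N(\C)+O(\varepsilon)$. For small $\varepsilon$, an interval $I$ meeting both supports is longer than $\varepsilon$, and replacing it by $3I$ gives $\mathsf M_q(a,b)\le3[\,\cdot\,]_{p,q}$. Now let $\varepsilon\to0$.
\end{remark}

\begin{remark}\label{rem:example}
The scalar inequality alone is not enough. Let $\omega$ be the middle-thirds Cantor measure. For each interval $I$ of generation $k$ in its construction, let $\sigma'$ have an atom of mass $(2/9)^k$ at the zero $z_I$ of $H\omega$ in the middle third of $I$. Lacey, Sawyer and Uriarte-Tuero~\cite{LSU} proved that $\N(\C)<\infty$ for this pair and $p=2$.

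Take $f_I=(3/2)^k\one_{\{z_I\}}$ for the intervals of the first $N$ generations. Then $|I|^{-1}\int_If_I\,d\sigma'=1$, so the two norms in \eqref{eq:Apq} are $N^{1/q}$ and $N^{1/2}$. By Remark~\ref{rem:measures}, $\N(X)=\infty$ for every UMD space with $\ty(X)<2$. Interchanging the measures gives an example for $\co(X)>2$.
\end{remark}

\section{An Application: Operator-Valued Fourier Multipliers}\label{sec:mult}

Multipliers of $\mathcal R$-bounded variation are the building blocks of the multiplier theorems in~\cite{FHL}. Inserting Theorem~\ref{thm:main} into the argument of~\cite[Section~2.4]{FHL}, we can treat them without any one-weight assumption on $\omega$ or $\sigma$.

\begin{corollary}\label{cor:mult}
Let $X,r,s,p,\omega,\sigma$ be as in Theorem~\ref{thm:main}, let $Y$ be a Banach space, and let $\mathscr T\subset\mathcal B(X,Y)$ be $\mathcal R$-bounded. Let $\mathscr M$ be the set of symbols
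\[
m(\xi)=\int_{(-\infty,\xi]}\tau(\eta)\,d\lambda(\eta),
\]
where $\lambda$ is a complex Borel measure with $\|\lambda\|\le1$ and $\tau\colon\R\to\mathscr T$ is strongly measurable. Then, in $\mathcal B(L^p_\sigma(\R;X),L^p_\omega(\R;Y))$,
\[
\mathcal R\{T_m:m\in\mathscr M\}\lesssim_{X,p,r,s}\bigl(\N(\C)+[\omega,\sigma]_{p,r}+[\omega,\sigma]_{p,s}\bigr)\,\mathcal R(\mathscr T).
\]
\end{corollary}

\begin{proof}
Applying \eqref{eq:Apq} to a single interval and using Lebesgue's differentiation theorem, we get $\omega\le[\omega,\sigma]_{p,r}^p\,\sigma$. Together with \eqref{eq:upper}, this bounds the Riesz projection $\frac12(\mathrm{Id}+iH)$ from $L^p_\sigma(\R;X)$ to $L^p_\omega(\R;X)$. The projections $\Pi_\eta$ with symbols $\one_{[\eta,\infty)}$ are its conjugates by modulations, so they are $\mathcal R$-bounded by the contraction principle. Finally,
\[
T_mf=\int_\R\tau(\eta)\Pi_\eta f\,d\lambda(\eta),
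\]
and $\mathcal R$-bounds are stable under composition and under integration against measures of bounded total variation.
\end{proof}

Conversely, if the single symbol $\one_{[0,\infty)}\mathrm{Id}_X$ is a bounded multiplier for every UMD space $X$, then condition (i) of Theorem~\ref{thm:all} holds. Indeed, the scalar case and complex conjugation give $\omega\lesssim\sigma$, and hence $H$ is bounded. Condition (iii) of that theorem is therefore necessary and sufficient for all multipliers in Corollary~\ref{cor:mult} to be bounded for all UMD spaces.

\end{document}
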